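\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathcal C}

\begin{document}

\centerline{\large\bf A Classification of Logic-Respecting Efficacy Measures,}
\centerline{\large\bf with an Application to the Cox Model}
\vspace{.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT. An efficacy measure is {\em logic-respecting} if its value in a mixture of subgroups lies between its values in the subgroups. Ding, Lin and Hsu stated that the ratio and the difference of median survival times have this property in a Weibull proportional hazards model. We replace this sufficient condition by classifications. Among one-parameter survival models, only transformation models admit a logic-respecting contrast of quantiles, and that contrast is essentially unique. In the Cox model, at any fixed prevalence, the ratio of medians is logic-respecting exactly when the baseline is Weibull, and the difference of medians fails for every baseline, Weibull included. For the Cox model with an unspecified baseline, we find all logic-respecting measures that compare the arms through a continuous monotone summary of the survival curve. There are two families: contrasts of weighted averages of the curve that have straight contours, and ratios of weighted geometric averages. No smoothness is assumed.}

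\section{Two Unresolved Issues, with an Example}\label{sec:intro}

Suppose a randomized trial compares a treatment $Rx$ with a control $C$, and a biomarker divides the patients into subgroups $g^-$ and $g^+$. To choose between treating one subgroup and treating everyone, efficacy must be compared across $g^-$, $g^+$ and their mixture. The comparison is hard to interpret if the mixture can appear to benefit more, or less, than both of its parts. The hazard ratio has this defect.

\citet[Theorem 3.1]{DLH} proposed ratios and differences of median or mean survival times as replacements, under a Cox model with a Weibull baseline. They proved that the ratio of medians is logic-respecting, and stated that the other three measures can be treated in the same way. For means the property follows from linearity in any model. For medians the situation is more delicate.

\subsection{A motivating example}\label{subsec:ex}

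Take two equally prevalent subgroups with proportional hazards. Relative to control patients in $g^-$, let the hazard be multiplied by $1/2$ for $(Rx,g^-)$, by $1/3$ for $(C,g^+)$ and by $1/4$ for $(Rx,g^+)$. Baseline I is exponential with median 4 months. Baseline II is the same until month 8, when its hazard drops to one quarter of its initial value.

Under baseline I, the mixture median under $C$ solves $z^3+z=1$ with $z=2^{-t/12}$, and the one under $Rx$ solves $z^2+z=1$ with $z=2^{-t/16}$. For baseline II, replace each time $t>8$ by $8+4(t-8)$. Table \ref{tab:ex} gives the results.

\begin{table}[ht]
\centering
\caption{True median survival times. The bold entries lie outside the range of the subgroups.}\label{tab:ex}
\begin{tabular}{lcccccccc}
\hline
&\multicolumn{4}{c}{Baseline I}&\multicolumn{4}{c}{Baseline II}\\
Population&$C$&$Rx$&$Rx-C$&$Rx/C$&$C$&$Rx$&$Rx-C$&$Rx/C$\\
\hline
$g^-$&4&8&4&2&4&8&4&2\\
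$g^+$&12&16&4&1.33&24&40&16&1.67\\
$\{g^-,g^+\}$&6.62&11.11&{\bf 4.49}&1.68&6.62&20.43&13.81&{\bf 3.09}\\
\hline
\end{tabular}
\end{table}

Baseline I is Weibull, so the assertion of \citet{DLH} about the difference of medians is incorrect. Baseline II shows that their result on the ratio does not extend to all Cox models.

\subsection{The two issues}

The first issue is which models admit a logic-respecting comparison of medians, and which comparison it must be. Theorem \ref{thm:family} answers this for one-parameter families. Theorem \ref{thm:cox} gives a sharper answer for the Cox model, using only one prevalence.

The second issue is that the Cox model is normally used without specifying the baseline. One then needs a measure that is logic-respecting for all baselines at once. Theorem \ref{thm:main}, our main result, lists all such measures that are built from a continuous monotone summary of each arm.

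Earlier work on survival outcomes has examined measures one at a time. \citet{Wei} use ratios of general quantiles in a Weibull model with three subgroups and covariates, and they restate the assertion about the difference of medians. \citet{Liu22} study the failure of the hazard ratio. \citet{Liu23} recommend the ratio of medians, restricted means and milestone probabilities. \citet{MV} show that the hazard difference is collapsible in the additive hazards model. \citet{Colnet} compare the usual measures in a causal framework, and \citet{Xu} give recent results for binary outcomes.

The closest characterization we know is due to \citet{Kenah}: a measure comparing two risks is collapsible exactly when its contours are straight. We use that observation as the first step in proving Theorem \ref{thm:main}, where the summary of each arm is also unknown. The sufficiency parts of our theorems are short and rest on known ideas. Our contribution is the necessity parts.

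\section{Logic-Respecting Efficacy Measures}\label{sec:LR}

\subsection{Responses and contrasts}

Let $\gamma\in(0,1)$ be the prevalence of $g^+$, which is the same in both arms. The survival curves of the mixture are
\[
S^{a}=(1-\gamma)S^{a}_{g^-}+\gamma S^{a}_{g^+},\qquad a\in\{Rx,C\}.
\]
The subgroup mixable estimation principle of \citet{DLH} first reduces each arm to a {\em response} $\mu(S)$, and then compares the two responses. Accordingly we consider measures of the form
\begin{equation}\label{eq:measure}
\psi\big(\mu(S^{Rx}),\mu(S^C)\big).
\end{equation}
The responses lie in an open interval $K$. The function $\psi:K^2\to\R$ is a {\em contrast}: it is continuous, strictly increasing in its first argument, strictly decreasing in its second, and $\psi(x,x)=0$. The ratio is represented by $\log(x/y)$.

The measure is {\em logic-respecting} in a model if, for all parameter values, its value for the mixture lies in the closed interval between its values for $g^-$ and $g^+$.

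\subsection{Contours of a contrast}

A {\em contour} is a nonempty level set $\{\psi=c\}$. Our necessity proofs use one consequence of the definition:
\begin{equation}\label{eq:contour}
\text{if the response pairs of both subgroups lie on a contour, so does that of the mixture.}
\end{equation}

\begin{lem}\label{lem:contour}
Each contour is the graph $x=\varphi(y)$ of a continuous, strictly increasing function on an open interval $J$. At each end of $J$, at least one of $y$ and $\varphi(y)$ tends to the corresponding end of $K$.
\end{lem}

\begin{proof}
For fixed $y$, the value $c$ is attained at most once, and the set $J$ of $y$ for which it is attained is open. If $\psi(x_1,y_1)=\psi(x_2,y_2)=c$ and $y_1<y<y_2$, then $\psi(x_1,y)<c<\psi(x_2,y)$. Hence $y\in J$ and $x_1<x_2$. So $J$ is an interval and $\varphi$ is strictly increasing. By symmetry its range is an interval, so it is continuous. If the graph had an endpoint inside $K^2$, that point would belong to the contour, and $J$ would not be open.
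\end{proof}

\section{Classification for Time-to-event Outcomes}\label{sec:TTE}

\subsection{Models that admit a logic-respecting contrast of quantiles}

Fix $q\in(0,1)$, and let the response be the time $\nu$ at which $S(\nu)=q$. The median is the case $q=1/2$. Consider a family $\{S_x:x>0\}$ indexed by this quantile, so that $S_x(x)=q$. Assume that $S_x(t)$ is continuous, decreases strictly from 1 to 0 as $t$ runs over $(0,\infty)$, and increases strictly from 0 to 1 as $x$ runs over $(0,\infty)$.

\begin{thm}\label{thm:family}
Let the four subgroup curves range over the family and let $\gamma$ range over $(0,1)$. Then $\psi(\nu^{Rx},\nu^C)$ is logic-respecting if and only if there are a survival function $G$ and an increasing bijection $H$ of $(0,\infty)$ such that
\[
S_x(t)=G\big(H(t)/H(x)\big)
\]
and $\psi(x,y)$ is an increasing function of $H(x)/H(y)$. In particular, the ratio of quantiles is logic-respecting if and only if the family is an accelerated failure time model, $S_x(t)=G(t/x)$.
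\end{thm}

Remark. The sufficiency argument is that of \citet{DLH} on a transformed time scale, and it allows any finite number of subgroups. A mixture quantile is a deviation mean of the subgroup quantiles, and identity \eqref{eq:deviation} is the familiar condition for equality of such means \citep{DP}.

\begin{proof}
For sufficiency, let $r_j$ be the ratio $H(\nu^{Rx}_j)/H(\nu^C_j)$ in subgroup $j$, and define $t$ by $H(t)=(\min_j r_j)H(\nu^C)$. Then $S^{Rx}_j(t)\ge S^C_j(\nu^C)$ for every $j$. Averaging gives $S^{Rx}(t)\ge q$, so $H(\nu^{Rx})/H(\nu^C)\ge\min_j r_j$. The upper bound is symmetric.

For necessity, take a contour $\varphi$ with $c>0$, so that $\varphi(y)>y$ on $J$. Given $y_1<t<y_2$ in $J$, there is a $\gamma$ with
\[
(1-\gamma)\{S_{y_1}(t)-q\}+\gamma\{S_{y_2}(t)-q\}=0.
\]
By \eqref{eq:contour}, the same equation holds with $\varphi$ applied to $y_1$, $y_2$ and $t$. Hence there is an $a(t)>0$, not depending on $y$, such that
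\begin{equation}\label{eq:deviation}
S_{\varphi(y)}(\varphi(t))-q=a(t)\{S_y(t)-q\},\qquad y,t\in J.
\end{equation}
By Lemma \ref{lem:contour} and $\varphi(y)>y$, we have $\varphi(y)\to\infty$ at the upper end of $J$. Taking this limit in \eqref{eq:deviation} gives $a(t)\ge1$, with equality only if $\sup J=\infty$. At the lower end we have $y\to0$, which gives $a(t)\le1$, with equality only if $\inf\varphi=0$. Thus $\varphi$ is an increasing bijection of $(0,\infty)$ and
\begin{equation}\label{eq:symmetry}
S_{\varphi(y)}(\varphi(t))=S_y(t)\qquad\text{for all }y,t>0.
\end{equation}
The same holds for $c<0$, by exchanging the arms, and trivially for $c=0$.

Let $\Gamma$ be the group of all increasing bijections satisfying \eqref{eq:symmetry}. It is transitive, because every pair $(x,y)$ lies on a contour. It acts freely: if $\varphi(t)=t$, then $S_{\varphi(y)}(t)=S_y(t)$ for all $y$, so $\varphi$ is the identity.

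H\"older's theorem \citep[see][]{Ghys} states that a group of increasing homeomorphisms acting freely on an open interval has an injective homomorphism $\iota$ into $(\R,+)$, with $\iota(\varphi)>0$ exactly when $\varphi(t)>t$. Define $H$ by $\log H(\varphi(1))=\iota(\varphi)$. Then $\log H$ is strictly increasing, and its image is an uncountable, hence dense, subgroup of $\R$. So $\log H$ is continuous and onto. Also $H(\varphi(t))=e^{\iota(\varphi)}H(t)$.

Now \eqref{eq:symmetry} gives the stated form with $G=S_1\circ H^{-1}$, and the contours are the curves on which $H(x)/H(y)$ is constant. For the ratio the contours are $\varphi(y)=by$, $b>0$, and \eqref{eq:symmetry} says that $S_x(t)=S_1(t/x)$.
\end{proof}

\subsection{The Cox model with a given baseline}

Let $H_0$ be an increasing bijection of $(0,\infty)$. With $Trt$ and $M$ the indicators of $Rx$ and $g^+$, the Cox model is
\begin{equation}\label{model:cox}
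S(t\mid Trt,M)=\exp\big\{-H_0(t)\,e^{\beta_0+\beta_1Trt+\beta_2M+\beta_3Trt\times M}\big\}.
\end{equation}
The model of \citet{DLH} has $\beta_0=0$ and $H_0(t)=(t/\lambda)^k$. Theorem \ref{thm:family} leaves open whether a contrast could work at a special prevalence, such as $1/2$, or when the reference curve is held fixed. The next theorem addresses both possibilities.

\begin{thm}\label{thm:cox}
Fix $H_0$, a level $q$ and a single prevalence $\gamma$.
\begin{enumerate}
\item[(a)] The measure $\psi(\nu^{Rx},\nu^C)$ is logic-respecting for all $(\beta_0,\dots,\beta_3)$ if and only if $\psi(x,y)$ is an increasing function of $H_0(x)/H_0(y)$.
\item[(b)] If $\psi(x,y)=\ell(x)-\ell(y)$, the same equivalence holds with $\beta_0$ fixed at $0$.
\end{enumerate}
In either case, the ratio of quantiles is logic-respecting if and only if the baseline is Weibull. The difference of quantiles is not logic-respecting for any $H_0$, $q$ or $\gamma$.
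\end{thm}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:family}. For necessity, use the coordinate $u=\log\{H_0(\nu)/|\log q|\}$ for quantiles. If two subgroups have coordinates $u$ and $v$, their mixture has coordinate $N(u,v)=u+n(v-u)$, where $n$ is the real analytic function defined by
\begin{equation}\label{eq:AB}
(1-\gamma)q^{A}+\gamma q^{B}=q,\qquad A=e^{n(z)},\quad B=e^{n(z)-z}.
\end{equation}
The partial derivatives $N_1,N_2$ are positive. Implicit differentiation gives $\log(N_1/N_2)=r(v-u)$, where
\[
r(z)=\log\frac{1-\gamma}{\gamma}+z+(A-B)\log q.
\]

The function $r$ is not affine. Otherwise $A-B=e^{n(z)}(1-e^{-z})$ would be affine, hence equal to $z$, giving $A=z/(1-e^{-z})$ and $B=z/(e^z-1)$. Letting $z\to\infty$ in \eqref{eq:AB} would give $\gamma=q$, and then $(1-q)q^z\sim q|\log q|\,ze^{-z}$. This is impossible, since $(qe)^z/z$ tends to $0$ or $\infty$.

We claim that if $f$ is continuous and strictly increasing on an open interval $U$, and
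\begin{equation}\label{eq:auto}
f(N(u,v))=N(f(u),f(v)),\qquad u,v\in U,
\end{equation}
then $f'\equiv1$. Given $u$, choose $v$ so that the monotone function $f$ is differentiable at $N(u,v)$. Since $N(\cdot,f(v))$ has a smooth inverse, \eqref{eq:auto} shows that $f$ is differentiable at $u$. Differentiating \eqref{eq:auto} in each variable shows that $f'(u)$ and $f'(v)$ are both zero or both positive. So $f'>0$, and
\[
r(v-u)=r\big(f(v)-f(u)\big)+\log f'(u)-\log f'(v).
\]
Put $a=f(u+z)-f(u)$ and $b=f(u+2z)-f(u+z)$. Applying the last identity to the three pairs from $u,u+z,u+2z$ gives
\[
2r(z)-r(2z)=r(a)+r(b)-r(a+b).
\]
Let $r_jz^j$, $j\ge2$, be the first nonzero nonlinear term in the Taylor series of $r$. As $z\to0$, the left side is $r(0)+r_j(2-2^j)z^j+o(z^j)$. The right side is the same with $z^j$ multiplied by $f'(u)^j$. Hence $f'(u)=1$.

In (a), every contour satisfies \eqref{eq:auto} by \eqref{eq:contour}. So it is a translation in the coordinate $u$, defined on all of $\R$ by Lemma \ref{lem:contour}. This is the assertion.

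In (b), write $\widetilde N(a,b)$ for the mixture quantile on the $\ell$ scale, and $a_0$ for the quantile of the reference group on that scale. By \eqref{eq:contour}, $\widetilde N(a_0+d,b+d)=\widetilde N(a_0,b)+d$ whenever the arguments are in the range of $\ell$. It follows that $\widetilde N(a,b)-a$ depends only on $b-a$ when $|b-a|$ is small. Thus each translation on the $\ell$ scale satisfies \eqref{eq:auto} on short intervals. By the claim, it is also a translation on the $u$ scale. So the increments of $u$ depend only on the increments of $\ell$, and by continuity $\log H_0$ is an affine function of $\ell$.

For $\ell(t)=\log t$ this means that the baseline is Weibull. For $\ell(t)=t$ it contradicts $H_0(0+)=0$.
\end{proof}

\subsection{The Cox model with an unspecified baseline}

The contours in Theorem \ref{thm:cox} change with $H_0$, so no contrast of quantiles works for all baselines. We therefore allow a general response.

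Fix a follow-up horizon $\tau<\infty$. Let $\mathcal S$ be the set of nonincreasing right-continuous functions $S:(0,\tau]\to(0,1)$. We assume that $\mu:\mathcal S\to\R$ has two properties:
\begin{enumerate}
\item[(R1)] $\mu(S_l)\to\mu(S)$ whenever $S_l\to S$ pointwise;
\item[(R2)] $\mu(S)<\mu(S')$ whenever $S(t)<S'(t)$ for all $t$.
\end{enumerate}
Together they imply that $S\le S'$ gives $\mu(S)\le\mu(S')$. Comparing $S$ with $S(\tau)/2$ and with $\min(\sqrt S,1-1/l)$ for large $l$ shows that $\mu(S)$ equals the response of some constant curve. After an increasing change of scale, which can be absorbed in $\psi$, we may therefore assume that
\begin{equation}\label{eq:norm}
\mu(S)=c\quad\text{when }S\equiv c,\qquad\text{and so }K=(0,1).
\end{equation}

\begin{thm}\label{thm:main}
Assume (R1), (R2) and \eqref{eq:norm}. The measure \eqref{eq:measure} is logic-respecting in model \eqref{model:cox} for all $H_0$, $\beta$ and $\gamma$ if and only if, for some probability measure $\pi$ on $(0,\tau]$, one of the following holds:
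\begin{enumerate}
\item[(A)] $\mu(S)=\int S\,d\pi$, and every contour of $\psi$ is a line segment;
\item[(B)] $\mu(S)=\exp\int\log S\,d\pi$, and $\psi(x,y)$ is an increasing function of $x/y$.
\end{enumerate}
These measures are logic-respecting in Cox models with any finite number of subgroups. The measures in (A) are the only ones that are logic-respecting when the subgroup curves are arbitrary.
\end{thm}

Remark. Family (A) contains differences and ratios of milestone probabilities and of restricted means. Family (B) is equivalent to a difference of $\pi$-averaged cumulative hazards. Its sufficiency comes from the same mechanism as the collapsibility of additive hazards \citep{MV}.

Remark. When all mixtures are allowed, a betweenness condition is known to force flat level sets, as in the utility theory of \citet{Dekel}. Here we may only mix two powers of the same curve. This is the source of the difficulty, and it is why family (B) appears.

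\begin{proof}
{\em Sufficiency.} In (A), the response pair of the mixture is a convex combination of the subgroup pairs. If $\psi$ left the interval between its endpoint values along a segment, some contour would contain two points of the segment and miss a point between them. Straight contours exclude this, and induction handles more subgroups. No model was used.

In (B), subgroup $j$ has $S^{Rx}_j=S^C_je^{-b_jH_0}$ for a real constant $b_j$. At each $t$, the ratio $S^{Rx}(t)/S^C(t)$ is a weighted average of the numbers $e^{-b_jH_0(t)}$. Hence
\[
-\big(\max_jb_j\big)\int H_0\,d\pi\ \le\ \log\frac{\mu(S^{Rx})}{\mu(S^C)}\ \le\ -\big(\min_jb_j\big)\int H_0\,d\pi,
\]
and the bounds are the extreme subgroup values.

If $\pi$ is a point mass, (B) is contained in (A). Otherwise there are two curves $S,S'$ with equal responses that are not equal $\pi$-almost everywhere. Give $S'$ to $(Rx,g^+)$ and $S$ to the other three groups. Both subgroups have efficacy zero, while the mixture has positive efficacy by strict concavity of the logarithm. So the last sentence of the theorem will follow from necessity, which we now prove.

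\medskip
{\em Step 1: reduction to step functions and to a difference.}
A {\em grid} divides $(0,\tau]$ into cells $(0,t_1),[t_1,t_2),\dots,[t_{n-1},\tau]$, where $t_{n-1}=\tau$ is allowed. Every step function in $\mathcal S$ on a grid is a pointwise limit of continuous, strictly decreasing survival curves. By (R1), the logic-respecting inequalities also hold for these step baselines.

With a constant baseline, \eqref{eq:contour} and \eqref{eq:norm} show that each contour is convex, hence a line segment. Take contours $\varphi_l$ with levels $c_l\downarrow0$. Their domains eventually contain any compact subset of $(0,1)$, and $\varphi_l(y)\downarrow y$. Write $\varphi_l(y)=y+\epsilon_lv_l(y)$, where $\epsilon_l\to0+$ and $v_l$ is affine with a coefficient vector of length one. Along a subsequence, $v_l\to v$. The affine function $v$ is nonzero and nonnegative on $(0,1)$, hence positive there.

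Let $L$ be a primitive of $1/v$, and let $I=L((0,1))$. At least one end of $I$ is finite. If $\inf I=-\infty$, then $v(0)=0$, and after an affine change we take $L=\log$ and $I=(-\infty,0)$.

For $d>0$, the $\lfloor d/\epsilon_l\rfloor$-fold iterate of $\varphi_l$ converges to $y\mapsto L^{-1}(L(y)+d)$ wherever the latter is defined; this is Euler's scheme for $\dot y=v(y)$. By \eqref{eq:contour}, each $\varphi_l$ commutes with the operation that sends two subgroup responses to the mixture response, for any given baseline and $\gamma$. The same is then true of the iterates and of their limits.

Now fix a grid with $n\ge2$ cells, and let $\cone=\{h:0<h_1<\dots<h_n\}$. Identify a strictly decreasing step function with its vector of values $s=e^{-h}$, $h\in\cone$. Functions of vectors are taken coordinatewise. Put $V=L\circ\mu$, and call $\{e^{-\theta h}:\theta>0\}$ the {\em ray} of $h$. The map $\theta\mapsto V(e^{-\theta h})$ is a decreasing homeomorphism onto $I$. Let $\vartheta=\vartheta_h$ be its inverse, and put $Y(x)=Y_h(x)=e^{-\vartheta(x)h}$. We have shown that there is a function $m_h$ with
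\begin{equation}\label{eq:key}
V\big((1-\gamma)Y(x)+\gamma Y(y)\big)=x+m_h(y-x,\gamma),\qquad x,y\in I.
\end{equation}

\medskip
{\em Step 2: $\vartheta$ is $C^1$ with $\vartheta'<0$, and $V$ is locally Lipschitz.}
We use a Koenigs-type iteration. Let $h$ range over a compact subset of $\cone$, let $I_0\subset I$ be a compact interval, and let $c_0$ be an upper bound for $h_n/8$. Since $1\le\cosh z\le e^{z^2/2}$, the equal mixture of $e^{-\theta h}$ and $e^{-\eta h}$ lies between the points of the ray with parameters
\[
(\theta+\eta)/2\qquad\text{and}\qquad(\theta+\eta)/2-c_0(\theta-\eta)^2,
\]
provided the second is positive.

Choose $d_0>0$, independent of $h$, such that $\vartheta(x)-\vartheta(x+d_0)\le1/(4c_0)$ on $I_0$. Put $d_{j+1}=m_h(d_j,1/2)$ and $\Delta_j(x)=\vartheta(x)-\vartheta(x+d_j)$. Monotonicity and \eqref{eq:key} give, by induction,
\[
\tfrac12\Delta_j\le\Delta_{j+1}\le\tfrac12\Delta_j+c_0\Delta_j^2\le\tfrac34\Delta_j .
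\]
Hence $d_j\to0$, and $2^j\Delta_j$ converges uniformly on $I_0$ to a continuous function $\xi$ with $\Delta_0\le\xi\le e^2\Delta_0$. For $x_1<x_2$ in $I_0$, continuity of $\vartheta$ gives
\[
\frac1{d_j}\int_{x_1}^{x_2}\Delta_j(x)\,dx\longrightarrow\vartheta(x_1)-\vartheta(x_2).
\]
Thus $2^jd_j$ has a positive finite limit, and $-\vartheta'$ is a positive constant multiple of $\xi$.

By compactness, $\Delta_0$ is bounded above and away from zero, uniformly in $h$. So the ratio of the maximum to the minimum of $|\vartheta'|$ on $I_0$ is uniformly bounded. The integral of $|\vartheta'|$ over $I_0$ is bounded away from zero, and hence so is $|\vartheta'|$. Therefore $V$ is Lipschitz along rays, locally uniformly. If $(1-\epsilon)h\le h'\le(1+\epsilon)h$, then $V(e^{-h'})$ lies between $V(e^{-(1+\epsilon)h})$ and $V(e^{-(1-\epsilon)h})$. It follows that $V$ is locally Lipschitz.

\medskip
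{\em Step 3: two possibilities on a generic ray.}
Call $h$ {\em generic} if its coordinates are linearly independent over $\mathbb Q$ and $V$ is differentiable at almost every point of its ray. By the theorems of Rademacher and Fubini, almost every $h$ is generic. Call $h$ {\em additive} if $V(e^{-\theta h})$ is affine in $\theta$. The additive $h$ form a closed subset of $\cone$.

Let $h$ be generic and not additive. At points of differentiability put $\zeta(x)=\nabla V(Y(x))$. This vector is nonnegative, and $\zeta(x)\cdot Y'(x)=1$. Differentiating \eqref{eq:key} at $\gamma=0$ gives an equation of Levi-Civita type:
\[
\zeta(x)\cdot\{Y(y)-Y(x)\}=f(y-x)\qquad\text{for almost every }x\text{ and all }y.
\]
In particular, $f$ is $C^1$.

For each such $x$, the function $y\mapsto f(y-x)$ lies in the span of $1,Y_1,\dots,Y_n$. This finite-dimensional space is closed under pointwise limits. Taking difference quotients in $x$ shows that it also contains $y\mapsto f'(y-x)=\zeta(x)\cdot Y'(y)$. Hence
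\begin{equation}\label{eq:forms}
-\vartheta'(y)\,A_x(Y(y))=B_x(Y(y)),
\end{equation}
where $A_x(s)=\sum_i\zeta_i(x)h_is_i$ is a nonzero linear form and $B_x$ is affine.

For two such points $x,\tilde x$, the polynomial $A_xB_{\tilde x}-A_{\tilde x}B_x$ vanishes on the ray. The exponents $0$, $h_i$ and $h_i+h_j$ $(i\le j)$ are distinct, so the polynomial is zero. If $A_x$ and $A_{\tilde x}$ were not proportional, $A_x$ would divide $B_x$. Then \eqref{eq:forms} would make $\vartheta'$ constant, and $h$ would be additive. So all the $\zeta(x)$ are positive multiples of one probability vector $u$.

Put $P(y)=u\cdot Y(y)$, which increases from 0 to 1 on $I$. Then $\zeta(x)=u/P'(x)$ and $P'(y)/P'(x)=f'(y-x)$. By continuity the last identity holds for all $x$, so $\log P'$ is affine. Thus $P$ is one of the functions
\[
P_\rho(y)=\int_{\inf I}^ye^{\rho z}\,dz\Big/\int_Ie^{\rho z}\,dz ,
\]
where $\rho$ ranges over the open interval on which the integrals converge. We conclude that there is a pair $(u,\rho)=(u(h),\rho(h))$ such that
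\begin{equation}\label{eq:ray}
F(s)=P_\rho(V(s))-u\cdot s\ \text{ vanishes on the ray, and }\nabla F=0\text{ at almost every point of the ray.}
\end{equation}

\medskip
{\em Step 4: a formula near a generic non-additive ray.}
Let $h$ be generic and not additive, with pair $(u,\rho)$. Let $E$ be the span of the functions $e^{-\theta h_j}$, $1\le j\le n$. We claim that
\begin{equation}\label{eq:notin}
\partial_\rho P_\rho\big(V(e^{-\theta h})\big)\notin E,\qquad P_{\rho'}\big(V(e^{-\theta h})\big)\notin E\quad\text{for }\rho'\ne\rho.
\end{equation}
As $\theta\to\infty$, every nonzero element of $E$ is asymptotic to a multiple of some $e^{-\theta h_j}$. Put $p=u\cdot e^{-\theta h}\in E$, and let $i$ be the first index with $u_i>0$.

If $a=\inf I$ is finite, then $P_\rho(y)$ is a positive multiple of $(y-a)+\rho(y-a)^2/2+\cdots$. Each function in \eqref{eq:notin} is therefore $c_1p+c_2p^2+O(p^3)$ with $c_2\ne0$. Membership in $E$ would force $2h_i=h_j$ for some $j$, which is excluded.

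If $I=(-\infty,0)$, then $P_\rho(y)=e^{\rho y}$, and the two functions are $\rho^{-1}p\log p$ and $p^\sigma$ with $\sigma=\rho'/\rho$. The first is asymptotic to a multiple of $\theta e^{-\theta h_i}$, so it is not in $E$. Since $h$ is not additive, $u$ has a second positive coordinate; let $i'$ be the next such index. If $p^\sigma\in E$, its first two terms give $\sigma h_i=h_j$ and $h_j+h_{i'}-h_i=h_{j'}$ for some $j,j'$. Rational independence forces $j=i$, hence $\sigma=1$. This proves \eqref{eq:notin}.

Fix such an $h^0$. All nearby $h$ are non-additive. As $h\to h^0$ through generic points, $(u(h),\rho(h))\to(u(h^0),\rho(h^0))$. Indeed, $P_{\rho(h)}(y)=u(h)\cdot Y_h(y)$ stays away from 0 and 1 for fixed $y$, so $\rho(h)$ stays in a compact subset of its interval. By the second part of \eqref{eq:notin} and the independence of the exponentials, there is only one possible limit point.

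Take generic $h,h'$ near $h^0$, with pairs $(u,\rho)$ and $(u',\rho')$. Put $s=e^{-\theta h}$ and $s'=e^{-\theta h'}$, and let $F$ be the function in \eqref{eq:ray} for $h$. By \eqref{eq:ray} and the mean value theorem,
\begin{equation}\label{eq:system}
(\rho'-\rho)\,\partial_\rho P_{\rho^*}(V(s'))-(u'-u)\cdot s'=F(s)-F(s')
\end{equation}
for some $\rho^*$ between $\rho$ and $\rho'$.

By the first part of \eqref{eq:notin}, we can choose $n+1$ values of $\theta$ for which \eqref{eq:system} is a linear system in $(u'-u,\rho'-\rho)$ that is uniformly invertible near $h^0$. It remains so under small changes of these values. The right side is $O(|h'-h|)$ uniformly, by Step 2. For fixed $h$ we may choose the values so that $\nabla F(s)=0$, and then it is $o(|h'-h|)$.

Hence $(u,\rho)$ extends to a Lipschitz function on a ball around $h^0$, with derivative zero almost everywhere. It is therefore constant. By continuity, $V(s)=P_\rho^{-1}(u\cdot s)$ on all rays near that of $h^0$.

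\medskip
{\em Step 5: a formula on an open set of additive rays.}
For $\theta,\eta>0$ and $\gamma\in(0,1)$, define
\begin{equation}\label{eq:kappa}
\kappa(z)=-\log\{(1-\gamma)e^{-\theta z}+\gamma e^{-\eta z}\}.
\end{equation}
Each such $\kappa$ is an increasing bijection of $(0,\infty)$, and so acts as a homeomorphism of $\cone$. Letting $\theta\to0$ and then $\gamma\to0$, we have $\kappa(h)/\gamma\to1-e^{-\eta h}$. For each $h\in\cone$, these limits span $\R^n$ as $\eta$ varies. Hence so do the vectors $\kappa(h)$.

Let $O$ be the interior of the additive set, and suppose it is nonempty. Then $I=(-\infty,0)$, and $\omega(h)=-V(e^{-h})$ is homogeneous of degree one on $O$. For $h\in O$, adding $b>0$ to both $\theta$ and $\eta$ translates $x$ and $y$ in \eqref{eq:key} by $-b\,\omega(h)$. Thus $\omega(\kappa(h)+bh)=\omega(\kappa(h))+b\,\omega(h)$. Taking $b=1/\epsilon$ and using homogeneity,
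\begin{equation}\label{eq:segment}
\omega(h+\epsilon\kappa(h))=\omega(h)+\epsilon\,\omega(\kappa(h))
\end{equation}
for all small $\epsilon>0$, locally uniformly in $h\in O$.

At points of differentiability, it follows that
\[
\nabla\omega(h)\cdot\kappa(h)=\{\omega(h+\epsilon\kappa(h))-\omega(h)\}/\epsilon.
\]
Use $n$ maps $\kappa$ with independent values near a given point. Then $\nabla\omega$ agrees almost everywhere with a continuous function, so the Lipschitz function $\omega$ is $C^1$ on $O$. The same formula now shows that it is $C^2$.

By \eqref{eq:segment}, the second derivative of $\omega$ at $h$ in the direction $\kappa(h)$ is zero. Passing to the limit above,
\[
\sum_{i,j}\partial_{ij}\omega(h)(1-e^{-\eta h_i})(1-e^{-\eta h_j})=0\qquad\text{for all }\eta>0.
\]
For rationally independent coordinates, the coefficient of $e^{-\eta(h_i+h_j)}$ gives $\partial_{ij}\omega(h)=0$. By continuity this holds throughout $O$. So on each component of $O$ we have $V(s)=w\cdot\log s$, for a nonzero vector $w\ge0$.

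\medskip
{\em Step 6: one formula holds everywhere.}
Let $W$ denote any of the functions $P_\rho^{-1}(u\cdot s)$ or $w\cdot\log s$ found in Steps 4 and 5. Each is real analytic on $(0,1)^n$ and maps every ray decreasingly onto $I$. Let $U_W$ be the union of the open cones in $\cone$ on whose rays $V=W$. By Steps 4 and 5, the union $U$ of all the $U_W$ is open and dense in $\cone$.

We claim that $h\in U_W$ and $\kappa(h)\in U_{W'}$ imply $W=W'$. Take any $h'$ near $h$, write $Y=Y_{h'}$, and let $x,y$ correspond on this ray to the parameters $\theta,\eta$ of $\kappa$. For small $d$, and $\gamma'$ near $\gamma$, \eqref{eq:key} gives
\[
W'\big((1-\gamma')Y(x+d)+\gamma'Y(y+d)\big)-W'\big((1-\gamma')Y(x)+\gamma'Y(y)\big)=d.
\]
The left side is analytic in $\gamma'$ on $[0,1]$, so the identity also holds at $\gamma'=0$. Thus $W'-W$ is constant on an arc of the ray of $h'$, and by analyticity on the whole ray. The constant is zero, because both functions tend to a finite end of $I$ at the same end of the ray. Varying $h'$ proves the claim.

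Since $U$, $\kappa(U)$ and $\kappa^{-1}(U)$ are open and dense, the claim shows that the closure of each $U_W$ in $\cone$ is invariant under every $\kappa$ and $\kappa^{-1}$.

The group generated by these maps is transitive on $\cone$. To see this, compose $n$ maps \eqref{eq:kappa} with $\theta=1$ and parameters $(\gamma_j,\eta_j)$, and apply the result to $h$. At $\gamma_1=\dots=\gamma_n=0$, the derivative with respect to $\gamma_j$ is $1-e^{-(\eta_j-1)h}$. These vectors are independent for suitable $\eta_j>1$, so the Jacobian is also nonzero at small positive $\gamma_j$. Every orbit therefore has an interior point, and hence is open. As $\cone$ is connected, there is only one orbit.

Consequently $V=W$ on all rays, for a single $W$. Letting $s$ tend to a constant vector and using \eqref{eq:norm}, we find that either $P_\rho^{-1}=L$, or $L=\log$ and $\sum_iw_i=1$. So on the given grid
\begin{equation}\label{eq:grid}
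\mu(s)=u\cdot s\qquad\text{or}\qquad\mu(s)=\exp(w\cdot\log s),
\end{equation}
with probability vectors $u$ and $w$. By (R1), this extends to step functions with tied values.

\medskip
{\em Step 7: general curves and the contrast.}
If $\mu$ is not linear on some grid, it is not linear on any refinement of that grid. Any two grids have a common refinement, so in that case the second form in \eqref{eq:grid} holds on all grids. Otherwise the first form holds on all grids. In both cases the weights add under merging of cells.

Let $Q(t)$ be the weight of $(0,t)$. It is nondecreasing. Applying (R1) to two-cell curves shows that $Q$ is left-continuous and $Q(0+)=0$. Hence there is a probability measure $\pi$ on $(0,\tau]$ with $\pi((0,t))=Q(t)$. Every $S\in\mathcal S$ is a pointwise limit of step functions on grids whose mesh tends to zero and which eventually include $\tau$ and each discontinuity of $S$. By (R1) and bounded convergence, $\mu$ has the form in (A) or in (B).

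The contours are straight by Step 1, which finishes case (A). In the remaining case $\pi$ is not a point mass, so $\alpha=\pi([t,\tau])\in(0,1)$ for some $t$. Take the baseline equal to $e^{-\epsilon}$ on $(0,t)$ and to $e^{-1}$ on $[t,\tau]$, and let $\epsilon\to0$. In the limit, a curve with second value $s$ has response $s^\alpha$, and $s$ mixes linearly. So the contours of $\psi(x^\alpha,y^\alpha)$ are straight too.

If $x=ay+b$ is a contour of $\psi$, then $(ay^\alpha+b)^{1/\alpha}$ is therefore affine on an interval. Its derivative is $a(a+by^{-\alpha})^{1/\alpha-1}$, so $b=0$. Thus every contour lies on a line through the origin, and Lemma \ref{lem:contour} gives (B).
\end{proof}

\section{Application to the Motivating Example}\label{sec:app}

Table \ref{tab:app} evaluates three measures on the two trials of Section \ref{subsec:ex}. The first is the contrast of medians singled out by Theorem \ref{thm:cox}. Within a subgroup it equals the reciprocal of the hazard ratio, and for the mixture it requires $H_0$. The other two come from Theorem \ref{thm:main}, with $\pi$ giving equal weight to months 6 and 12. They need only the two survival curves. Each mixture value lies between the subgroup values.

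\begin{table}[ht]
\centering
\caption{Logic-respecting measures for the trials in Table \ref{tab:ex}.}\label{tab:app}
\begin{tabular}{lcccccc}
\hline
&\multicolumn{3}{c}{Baseline I}&\multicolumn{3}{c}{Baseline II}\\
Measure&$g^-$&$g^+$&Mixture&$g^-$&$g^+$&Mixture\\
\hline
$H_0(\nu^{Rx})/H_0(\nu^C)$&2&1.33&1.68&2&1.33&1.68\\
(A) Difference of averages&0.235&0.079&0.157&0.245&0.073&0.159\\
(B) Ratio of geometric averages&2.18&1.14&1.40&1.92&1.11&1.35\\
\hline
\end{tabular}
\end{table}

\section{Discussions}\label{sec:diss}

\subsection{Screening a proposed measure}

Theorem \ref{thm:main} can exclude all contrasts of a response at once. Consider the average hazard $\{1-S(\tau)\}/\int_0^\tau S(t)\,dt$ of \citet{Uno}. Its negative satisfies (R1) and (R2). After the normalization \eqref{eq:norm}, its value on a grid with two equal cells is $(s_1+s_2)/(s_1-s_2+2)$, which has neither form in \eqref{eq:grid}. Hence no contrast of average hazards is logic-respecting in all Cox models.

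\subsection{Scope of the classification}

Our results concern measures of the two-stage form \eqref{eq:measure}. They do not classify measures that compare the two curves jointly, such as a win probability. For an unspecified baseline we have covered quantiles and all responses satisfying (R1) and (R2), but not other discontinuous responses. Theorem \ref{thm:main} also uses all prevalences, and we do not know whether one suffices, as it does in Theorem \ref{thm:cox}.

\end{document}
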